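# The first collision controls relaxation for the degenerate linear Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear Boltzmann equation on the torus with a bounded measurable collision rate $\sigma(x)\ge0$. In the force-free regime of Evans and Moyano, we show that the total variation mixing time is comparable to the maximal mean time to the first collision, uniformly over all $\sigma$ with a given upper bound. Without the geometric control condition, we determine the exact order of algebraic relaxation. In particular, the lower bound $t^{-1/2}$ of Bernard and Salvarani is sharp. In the full generality of the Evans–Moyano theorem, we remove one hypothesis and replace the exponential loss in the control time by a polynomial one. The main new tool is a Cheeger inequality for successive collision points whose constant does not depend on the geometry of $\sigma$.

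## 1. Introduction

### 1.1 Setting

Let $W\in C^2(\mathbb T^d)$ and let $V\subset\mathbb R^d$ be Borel, with $V=\mathbb R^d$ unless $W=0$. Let $\Phi_t=(X_t,V_t)$ be the flow of $\mathcal T=v\cdot\nabla_x-\nabla W\cdot\nabla_v$ on points $z=(x,v)$. Let $\sigma\ge0$ be bounded, Borel and not a.e. zero, and put $\Lambda=\sup\sigma$. Let $k$ be a Markov kernel on $V$ such that
$$k(v,\cdot)\ge\beta u\qquad(v\in V)\tag{1.1}$$
for some $\beta>0$ and some probability measure $u$.

The equation
$$\partial_t\mu+\mathcal T\mu=\sigma(x)(\mu k-\mu)$$
describes a particle $Z_t$ that follows $\Phi_t$, collides at rate $\sigma$, and draws each new velocity from $k$. Write $P_t$ for its transition semigroup. The norm $\|\cdot\|_{TV}$ is the total mass of the absolute value.

The first collision time $\zeta$ satisfies
$$q_t(z):=\mathbb P_z(\zeta>t)=\exp\Big(-\int_0^t\sigma(X_r(z))\,dr\Big).$$
Put $\tau=\tau(\sigma)=\sup_z\mathbb E_z\zeta$. The geometric control condition (GCC) is
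$$\inf_z\int_0^T\sigma(X_r(z))\,dr\ge\kappa>0.\tag{1.2}$$
It is equivalent to $\tau<\infty$. Indeed, it gives $\tau\le T/(1-e^{-\kappa})$, while Markov's inequality and the flow property give
$$\sup_z q_{2n\tau}(z)\le2^{-n}\qquad(n\in\mathbb N).\tag{1.3}$$

Throughout, we set
$$a=\max(1,\Lambda),\qquad w=\min(\sigma,1),\qquad\tau_1=\tau(w).$$
Since $\sigma/a\le w\le\sigma$, the preceding bounds give
$$\tau\le\tau_1\le5a\tau,\qquad \tau_1\le T(1+a/\kappa).\tag{1.4}$$

### 1.2 Previous results

Bernard and Salvarani [2] (for $W=0$) and Han-Kwan and Léautaud [8] characterised exponential convergence by geometric control, without explicit rates.

Evans and Moyano [7] obtained an explicit rate in total variation. They assume that $\sigma$ is continuous, that (1.1) and (1.2) hold, and that:

* **(S)** for all $x$ and all $s\in[T_*,T_*+T]$, the law of $X_s(x,v)$ with $v\sim u$ is at least $\beta_1\,dy$;
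* **(I)** $(\Phi_t)_\#(dx\otimes u)\ge\beta_3\,dx\otimes u$ for all $t\in\mathbb R$.

Their rate is, within an absolute factor,
$$\lambda_{EM}=\frac{\beta_1\beta^2\beta_3\,\kappa^2\,e^{-(2T+T_*)\Lambda}}{2T+T_*}.$$
Their method excludes velocities on a sphere.

Dietert, Hérau, Hutridurga and Mouhot [5, 6] obtained constructive $L^2$ gaps for a much wider class of operators and boundary conditions, including spherical velocities. They need a known equilibrium and a control set on which $\sigma$ is bounded below. Their constants depend on the geometry of that set.

Without the GCC, Bernard and Salvarani [3] showed that the rate can be no better than $t^{-1/2}$ in general. They suggested that the distribution of the forward exit time determines the speed of convergence. Further lower bounds appear in [8], and a polynomial rate is described as expected in [5, Figure 1]. Polynomial upper bounds are known for diffusely reflecting walls [1] and for collision rates independent of $x$ [10]. I know of no matching upper bound for the present problem.

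### 1.3 Results

The first two theorems concern two cases in which there is an invariant probability measure of the form $\nu=\pi\otimes M$.

* **(F)** $W=0$, and $u$ is uniform either on a ball or on a sphere centred at $0$ (with $d\ge2$). Here $\pi=dx$, and $M$ is the invariant law of $k$, which exists and is unique by (1.1).
* **(G)** $V=\mathbb R^d$, the standard Gaussian $M$ is invariant for $k$, and $u$ has a density bounded below on compact sets. Here $\pi\propto e^{-W}dx$.

Case (F) contains regime (R1) of [7]. Case (G) contains regime (R2) when the kernel preserves the Maxwellian. In both cases $M\ge\beta u$, and $\Phi_t$ preserves $\nu$. Put
$$\bar w=\int w\,d\pi,\qquad \chi=1\ \text{ in (F)},\qquad \chi=\sup w/\bar w\ \text{ in (G)}.$$

**Constants $c,C>0$ depend only on $d,\beta,u,W$, and never on $\sigma$.** They can be computed from the proofs.

Let $D(t)=\sup_z\|\delta_zP_t-\nu\|_{TV}$ and $t_{\rm mix}=\inf\{t:D(t)\le\frac12\}$. Every probability measure $\mu$ satisfies $\|\mu P_t-\nu\|_{TV}\le D(t)\|\mu-\nu\|_{TV}$.

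**Theorem 1.** *Assume (F) or (G), and the GCC. For all $f\in L^2(\nu)$,*
$$\|P_tf-\nu(f)\|_{2}\le\exp\Big(1-\frac{ct}{\chi^4a\tau_1}\Big)\|f\|_{2}.\tag{1.5}$$
*Moreover $D(t)\le Ae^{-\lambda t}$, with the following constants.*

| Case | $\lambda$ | $A$ |
|---|---|---|
| (F), ball | $c/(a\tau_1)$ | $Ca^{1+d/2}$ |
| (F), sphere | $c/(a\tau_1)$ | $Ca^{1+d/2}\tau_1^{d/2}$ |
| (G) | $c/\big((\chi^4a+1/\bar w)\tau_1\big)$ | $Ca^{1+d/2}\tau_1^3$ |

*Here $\chi\le1/\bar w\le\tau_1$. In particular, in case (F) with a ball,*
$$\tfrac34\,\tau\ \le\ t_{\rm mix}\ \le\ Ca^2\log(2a)\,\tau.\tag{1.6}$$

Thus, for $\Lambda\le1$, we have $t_{\rm mix}\asymp\tau$ for every individual $\sigma$, however rough or disconnected its support.

In case (F), (1.4) gives
$$\lambda\ge\frac{c\,\kappa}{aT(a+\kappa)}.$$
This is linear in small $\kappa$, whereas $\lambda_{EM}$ is quadratic, and it has no exponential loss.

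For $\sigma=h\sigma_0$ with $\sigma_0$ fixed, case (F) gives $\lambda\gtrsim\min(h,1/h)$. Both orders are optimal. To see this, take $\sigma\equiv h$ and $k(v,\cdot)=M$, uniform on the unit sphere. Then $D(t)\ge2e^{-ht}$. Also, $e^{2\pi ix_1}/(h-\lambda-2\pi iv_1)$ is an eigenfunction with eigenvalue $-\lambda$ whenever
$$\int\frac{h(h-\lambda)}{(h-\lambda)^2+4\pi^2v_1^2}\,dM=1.$$
For $h\ge13$, the integral is below $1$ at $\lambda=0$ and above $1$ at $\lambda=80/h$, so there is a root between them.

Next we drop the GCC. Let $P_t^*$ be the adjoint in $L^2(\nu)$, which evolves densities relative to $\nu$. For $1\le p<\infty$, define
$$\Delta_p(t)=\sup_{|f|\le1}\|P_t^*f-\nu(f)\|_{L^p(\nu)},\qquad S(t)=\int q_t\,d\nu.$$

**Theorem 2.** *Assume (F) or (G). Then $\Delta_p(t)\ge S(\lceil p\rceil t)^{1/p}$, and*
$$S(t)\le\Delta_1(t)\le C\inf_{\ell>0}\Big\{S(\ell)+\exp\Big(-\frac{ct}{\chi^4a^2\ell}\Big)\Big\}.\tag{1.7}$$
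*Let $\varphi$ be nonincreasing with $\varphi(t)\le K\varphi(2t)$ for all $t$. If $S\le\varphi$, then $\Delta_p\le C'\varphi^{1/p}$, where $C'$ also depends on $K,a,\chi$. Consequently, if $S\asymp\varphi$, then*
$$\Delta_p(t)\asymp S(t)^{1/p}.$$

**Corollary.** *Assume (F), and that $M(|v\cdot e|\le r)\lesssim r$ uniformly over unit vectors $e$. Then, for every $\sigma$,*
$$\Delta_p(t)=O(t^{-1/p}).$$
*If $M$ is uniform on a sphere, then as $t\to\infty$:*

* *$\Delta_p(t)\asymp t^{-1/p}$ if $\sigma$ vanishes on a slab $\{x_1\in J\}$, with $J$ a nonempty open interval;*
* *$\Delta_p(t)\asymp t^{-(1+2/\gamma)/p}$ if $\sigma\asymp\operatorname{dist}(x_1,\mathbb Z)^\gamma$ with $\gamma>0$.*

For $p=2$ this matches the lower bound of [3]. Theorem 2 proves a precise form of the suggestion made there.

The last theorem assumes neither (F) nor (G). Put $\bar\sigma=\int\sigma\,dx$ and $b=T/(1+\Lambda T)$.

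**Theorem 3.** *Assume (1.1), (1.2), and (S) only for $s\in[T_*,T_*+b]$. There is a unique invariant probability measure $\nu$, and $\|\mu P_t-\nu\|_{TV}\le2e^{-\lambda t}\|\mu-\nu\|_{TV}$ with*
$$\lambda=c_0\,\frac{\beta_1\beta^2(1-e^{-\kappa})\,\bar\sigma T\,e^{-\Lambda T_*}}{(2T+T_*)(1+\Lambda T)^3},$$
*where $c_0>0$ is absolute. If (I) also holds, then*
$$\lambda\ge c_0\,\frac{e^{2\Lambda T}}{(1+\Lambda T)^4}\,\lambda_{EM}.$$

No optimality is claimed for Theorem 3 or for the exponential rates in case (G).

**Methods.** We use Cheeger's inequality for Markov chains [9] and a Fourier bound on free paths in the spirit of [4]. The iteration in Section 5 resembles the use of weak Poincaré inequalities [12], and the regeneration arguments use splitting [11]. The new steps are Lemma 3 and Proposition 5.

## 2. The chain of collision points

### 2.1 The flight measure

Assume (F) or (G). Write
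$$\|g\|_w^2=\int w|g|^2d\nu,\qquad I_t(z)=\int_0^tw(\Phi_rz)\,dr,\qquad S_w(t)=\int e^{-I_t}d\nu.$$
For $s>0$, put $z'=(x',v')=\Phi_sz$ and define
$$Q(dz,ds)=w(z)\,w(z')\,e^{-I_s(z)}\,\nu(dz)\,ds.$$

**Lemma 1.** *Under $Q$, both $z$ and $z'$ have law $w\nu$. Moreover $Q(s>r)=-S_w'(r)$ for a.e. $r$, so*
$$\int(s-r)_+\,dQ=S_w(r)-S_w(\infty),\qquad\int s\,dQ\le1.\tag{2.1}$$
*For $g\in L^2(w\nu)$ and $\omega\in\mathbb R$,*
$$\int\Big(\int_0^s(w|g|)(\Phi_rz)\,dr\Big)^2dQ\le2\|g\|_w^2,\tag{2.2}$$
$$\iint_0^se^{i\omega r}(wg)(\Phi_rz)\,dr\,dQ=\int e^{i\omega s}g(z')\,dQ.\tag{2.3}$$

*Proof.* Let $I_t^-=I_t\circ\Phi_{-t}$. Differentiating $S_w(t)=\int e^{-I_t}d\nu=\int e^{-I_t^-}d\nu$ and using invariance gives, for a.e. $t$,
$$-S_w'(t)=\int we^{-I_t^-}d\nu=\int we^{-I_t}d\nu.$$
These integrals are nonincreasing and integrable in $t$, so they tend to zero. Hence $I_\infty=I_\infty^-=\infty$ holds $w\nu$-a.e. Integration in $s$ now gives the marginals and the tail of $s$.

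For (2.2), bound the square by $I_s\int_0^s(w|g|^2)(\Phi_rz)\,dr$. Integration over $s>r$ produces the factor $(1+I_r)e^{-I_r}$. Change variables to $\Phi_rz$ and use $\int_0^\infty(1+y)e^{-y}dy=2$. For (2.3), integrate first over $s>r$. ∎

If $\tau_1<\infty$, then $1=\int s\,dQ\le\bar w\tau_1$. This proves $\chi\le1/\bar w\le\tau_1$.

For a function $\phi(x)$, write
$$\langle\phi\rangle=\bar w^{-1}\int w\phi\,d\pi,\qquad \operatorname{Var}\phi=\|\phi-\langle\phi\rangle\|_w^2.$$

### 2.2 A uniform gap in case (F)

**Lemma 2.** *Let $g:\mathbb T^d\to\mathbb C$ satisfy $|g|\le1$, with Fourier coefficients $g_\xi$. Put $n=t\|g\|_1$. For all $\omega\in\mathbb R$,*
$$\iint\Big|\int_0^te^{i\omega s}\big(g(x+sv)-g_0\big)ds\Big|^2dx\,u(dv)\le C(n+n^{3/2}).$$

*Proof.* By Parseval, the left side is at most $\sum_{\xi\ne0}|g_\xi|^2J_\xi$, where
$$J_\xi=\int\min\big(t^2,\,4|\omega+2\pi\xi\cdot v|^{-2}\big)\,u(dv).$$
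Suppose that $u(|\omega+2\pi\xi\cdot v|\le\eta)\le K\eta^\alpha$ for all $\eta>0$, with $\alpha\in\{\frac12,1\}$. The layer-cake formula then gives $J_\xi\le CKt^{2-\alpha}$.

For a ball, or a sphere with $d\ge3$, the one-dimensional marginals of $u$ have bounded densities. We may take $\alpha=1$ and $K=C$, and the sum is at most $Ct\|g\|_2^2\le Cn$.

For a circle of radius $r_0$, put $y=\omega/(2\pi r_0)$. Then $\omega+2\pi\xi\cdot v$ is distributed as $2\pi r_0(y+|\xi|\cos\vartheta)$, with $\vartheta$ uniform. If $\big||\xi|-|y|\big|\ge1$, the density of $|\xi|\cos\vartheta$ is uniformly bounded within distance $\frac12$ of $-y$. So again $\alpha=1$ and $K=C$ work.

There are at most $C(1+|y|)$ remaining frequencies, and each has $|\xi|\ge c(1+|y|)$. For these take $\alpha=\frac12$ and $K=C|\xi|^{-1/2}$. By Cauchy–Schwarz, they contribute at most
$$Ct^{3/2}\Big(\sum|g_\xi|^4\Big)^{1/2}\le Ct^{3/2}\|g\|_1\|g\|_2\le Cn^{3/2}.\qquad∎$$

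Define $Q_u$ and $S_u$ like $Q$ and $S_w$, with the flow-invariant measure $dx\otimes u$ in place of $\nu$. Lemma 1 applies to them, and $Q\ge\beta Q_u$. Put
$$\mathcal E_\omega(\phi)=\int|e^{i\omega s}\phi(x')-\phi(x)|^2dQ_u,\qquad\psi_u(\omega)=\mathcal E_\omega(1).$$
Note that $\mathcal E_\omega(\phi)\le4\|\phi\|_w^2$.

**Lemma 3.** *There are $C,\varepsilon_0>0$, independent of $w$, such that the following hold for $0<\varepsilon\le\varepsilon_0$ and $\phi\in L^2(w\,dx)$.*

*(a) $\operatorname{Var}\phi\le C\mathcal E_0(\phi)$.*

*(b) If $|\omega|\ge\varepsilon\bar w$, then $\|\phi\|_w^2\le C_\varepsilon\mathcal E_\omega(\phi)$, with $C_\varepsilon$ independent of $w$.*

*(c) If $0<|\omega|\le\varepsilon\bar w$, then*
$$\operatorname{Var}\phi\le C\big(\mathcal E_\omega(\phi)+\psi_u(\omega)|\langle\phi\rangle|^2\big),$$
$$\psi_u(\omega)\le C\varepsilon^{1/4}|\omega|,\qquad\int_{s\le1/|\omega|}s\,dQ_u\ge\tfrac12.$$

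*Proof.* Draw $(x,v)$ from $dx\otimes u$. Given $(x,v)$, let $s_1<\dots<s_N$ be a Poisson process on $[0,t]$ with intensity $w(x+sv)\,ds$. For $|\theta|\le1$, put
$$y_i=e^{i\omega s_i}\theta(x+s_iv),\qquad Y=\sum_iy_i,\qquad n=t\int w|\theta|\,dx.$$
The conditional mean of $Y$ is $\int_0^te^{i\omega s}(w\theta)(x+sv)\,ds$, and its expected conditional variance is at most $n$. Lemma 2 therefore gives, for $n\ge1$ and some $C_1\ge1$,
$$\mathbb E\Big|Y-\int w\theta\,dx\int_0^te^{i\omega s}ds\Big|^2\le C_1n^{3/2}.\tag{2.4}$$
By stationarity, pairs of consecutive points have intensity $Q_u$ per unit time. Hence
$$\mathbb E\sum_{i<N}|y_{i+1}-y_i|\le t\int|e^{i\omega s}\theta(x')-\theta(x)|\,dQ_u.\tag{2.5}$$

Taking $\omega=0$ and $\theta=1_E$ in (2.4), Chebyshev's inequality gives
$$\mathbb P(\text{no point }x+s_iv\text{ lies in }E)\le C_1\Big(t\int_Ew\Big)^{-1/2}.\tag{2.6}$$
This bound is trivial when $t\int_Ew<1$. In particular, $S_u(t)\le C_1(t\bar w)^{-1/2}$.

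*(a)* Suppose $0<\int_Ew\le\bar w/2$, and choose $t=16C_1^2/\int_Ew$. By (2.6), with probability at least $\frac12$ there are points in both $E$ and $E^c$. In that event, two consecutive points lie on different sides. So (2.5) yields
$$\int|1_E(x')-1_E(x)|\,dQ_u\ge h\int_Ew,\qquad h=\frac1{32C_1^2}.$$
Let $\phi$ be real, with median zero for the measure $w\,dx$. Integrating over the level sets of $\phi_\pm^2$ gives
$$h\|\phi_\pm\|_w^2\le\int|\phi_\pm(x')^2-\phi_\pm(x)^2|\,dQ_u\le2\|\phi_\pm\|_w\,\mathcal E_0(\phi_\pm)^{1/2}.$$
Since $\mathcal E_0(\phi_+)+\mathcal E_0(\phi_-)\le\mathcal E_0(\phi)$, (a) follows. For complex $\phi$, treat the real and imaginary parts separately.

As a consequence, with $m_0=\langle|\phi|\rangle$, we have for every $\omega$
$$\big\||\phi|-m_0\big\|_w^2\le C\mathcal E_0(|\phi|)\le C\mathcal E_\omega(\phi).\tag{2.7}$$

*(b)* First let $|\theta|=1$ and $t=n/\bar w$. The centring term in (2.4) has modulus at most $2/\varepsilon$. Apply (2.4) both to $Y$ and to $N$ (the case $\theta=1$, $\omega=0$). For large $n=n(\varepsilon)$, the event
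$$N\ge n/2,\qquad|Y|\le n/4$$
has probability at least $\frac12$. Since $|Y|\ge N\big(1-\sum|y_{i+1}-y_i|\big)$, the sum is at least $\frac12$ on this event. By (2.5) and Cauchy–Schwarz, $\frac14\le t(\bar w\mathcal E_\omega(\theta))^{1/2}$. Thus
$$\mathcal E_\omega(\theta)\ge\frac{\bar w}{16n^2}.$$

For general $\phi$, write $\phi=\theta|\phi|$ with $|\theta|=1$. By (2.7),
$$m_0^2\,\mathcal E_\omega(\theta)\le2\mathcal E_\omega(\phi)+8\|\phi-m_0\theta\|_w^2\le C\mathcal E_\omega(\phi).$$
Since $\|\phi\|_w^2=\bar wm_0^2+\||\phi|-m_0\|_w^2$, (b) follows.

*(c)* Put $r=\varepsilon^{-1/2}/\bar w\le1/|\omega|$. By (2.1), $\int s\,dQ_u=1$ and
$$\int_{s>r}s\,dQ_u\le2S_u(r/2)\le C\varepsilon^{1/4}.$$
This gives the last assertion. Using $|e^{iy}-1|^2\le\min(y^2,2|y|)$, it also gives
$$\psi_u\le\omega^2r+C\varepsilon^{1/4}|\omega|\le C\varepsilon^{1/4}|\omega|.$$
Finally, (a) and (2.7) give
$$\operatorname{Var}\phi\le C\mathcal E_\omega(\phi)+C\int|e^{i\omega s}-1|^2|\phi(x')|^2dQ_u\le C\mathcal E_\omega(\phi)+C\psi_um_0^2.$$
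Now $m_0^2\le|\langle\phi\rangle|^2+\operatorname{Var}\phi/\bar w$ and $\psi_u\le2\varepsilon\bar w$. For small $\varepsilon_0$, the variance on the right is absorbed. ∎

### 2.3 Short flights in case (G)

**Lemma 4.** *Fix $t_0\in(0,1]$ with $t_0^2\|\nabla^2W\|_\infty\le1$. Let $v$ have law $u$ or $M$. Uniformly in $x$, the density of $X_s(x,v)$ on $\mathbb T^d$ is at most $Cs^{-d}$ for $0<s\le t_0$, and at least $c$ for $t_0/2\le s\le t_0$.*

*Proof.* Lift to $\mathbb R^d$. The matrix $Y_s=\partial_vX_s$ satisfies
$$Y_s=s\,\mathrm{Id}-\int_0^s(s-r)\nabla^2W(X_r)Y_r\,dr.$$
This gives $\sup_{s\le t_0}\|Y_s\|/s\le\frac65$, and then $\|Y_s/s-\mathrm{Id}\|\le\frac15$. Thus $v\mapsto y=X_s(x,v)$ is a diffeomorphism of $\mathbb R^d$ with Jacobian comparable to $s^d$. Also $|v-(y-x)/s|\le\|\nabla W\|_\infty$.

For the lower bound, use one lift of $y$ within distance $\sqrt d$ of $x$. For the upper bound, sum over all lifts, using $u\le M/\beta$ and Gaussian decay. ∎

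## 3. The main estimate

Assume (F) or (G). The GCC is not needed in this section. Let $U_rg=(e^{-I_r}g)\circ\Phi_{-r}$ be transport with absorption at rate $w$.

**Proposition 5.** *Let $f_0\in L^2(\nu)$, $f_t=P_t^*f_0$ and $0<H<\infty$. Put $B=C\chi^4a$, with $C$ sufficiently large. There is a function $m(t)$ such that*
$$\int_0^H\|f_t-m(t)\|_w^2\,dt\le B\|f_0\|_2^2,\qquad\sup|m|^2\le\chi^2B\|f_0\|_2^2.\tag{3.1}$$
*If moreover $\nu(f_0)=0$, $S_w(\ell)\le\frac12$ and $H\ge2\ell$, then*
$$\|f_H\|_2^2\le18\sup_{t\ge0}\|U_\ell f_t\|_2^2+\frac{B\ell}H\|f_0\|_2^2.\tag{3.2}$$
*The same holds for $f_t=P_tf_0$, with the flow reversed in $U_\ell$.*

*Proof.* Normalise $\|f_0\|_2=1$.

**Step 1: dissipation and extension in time.** Let $Kg(v)=\int g(v')\,k(v,dv')$. For $\mathcal K=K$ or $K^*$, in $L^2(M)$,
$$\operatorname{Re}((1-\mathcal K)g,g)=\tfrac12\iint|g(v)-g(v')|^2M(dv)k(v,dv')\ge\tfrac\beta2\|g-M(g)\|^2.$$
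Since $\mathcal K$ is a contraction, also $\|(1-\mathcal K)g\|^2\le2\operatorname{Re}((1-\mathcal K)g,g)$.

The function $P_t^*f_0$ solves $(\partial_t+\mathcal T)f=\sigma(K^*-1)f$. The function $P_tf_0$ solves the same equation with $-\mathcal T$ and $K$. The reflection $v\mapsto-v$ reverses $\mathcal T$ and preserves our hypotheses. We use only the two inequalities above and conservation of mass, so it suffices to treat $P_t^*$.

On $[0,H]$, put $\rho=\int f\,dM$ and write the equation as
$$(\partial_t+\mathcal T)f=wj.\tag{3.3}$$
Extend $f$ to all real times by solving (3.3) with $j=-f$ for $t>H$ and with $j=f$ for $t<0$. Set $\rho=0$ outside $[0,H]$.

Both extensions are absorbing as time moves away from $[0,H]$, so $\|f_t\|_2\le1$ for all $t$. The $L^2$ energy identity and $w\le\sigma\le aw$ give
$$\int_{\mathbb R}\big(\|j_t\|_w^2+\|f_t-\rho_t\|_w^2\big)dt\le Ca.$$
On $[0,H]$ we have $\int wj_t\,d\nu=0$. On each remaining half-line, the $L^1$ balance gives $\iint w|j|\,d\nu\,dt\le1$.

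Take unitary Fourier transforms in time, with values in $L^2(w\nu)$, and define
$$\mathcal D=\|\hat\jmath\|_w^2+\|\hat f-\hat\rho\|_w^2,\qquad J=\int w\hat\jmath\,d\nu,\qquad\gamma=\langle\hat\rho\rangle,\qquad\mathcal V=\operatorname{Var}\hat\rho.$$
These functions of $\omega$ are finite a.e., and
$$\int\mathcal D\,d\omega\le Ca,\qquad|J|^2\le\min(1,\bar w\mathcal D).\tag{3.4}$$

**Step 2: estimates along a flight.** Integrate (3.3) along a characteristic and take the Fourier transform. By Lemma 1 this is legitimate in $L^2(dt\otimes Q)$. For a.e. $\omega$ we obtain, $Q$-a.e.,
$$e^{i\omega s}\hat f(z')-\hat f(z)=\int_0^se^{i\omega r}(w\hat\jmath)(\Phi_rz)\,dr.\tag{3.5}$$
Together with (2.2), this gives
$$\int|e^{i\omega s}\hat\rho(x')-\hat\rho(x)|^2dQ\le6\mathcal D.\tag{3.6}$$

Integrating (3.5) against $Q$, and using (2.3) and the equality of the marginals, gives
$$\int(e^{i\omega s}-1)(\hat f-\hat\jmath)(z')\,dQ=J.$$
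Put
$$\Gamma=\int(e^{i\omega s}-1)\,dQ,\qquad\psi=\int|e^{i\omega s}-1|^2dQ=-2\operatorname{Re}\Gamma\le2|\Gamma|.$$
Split $\hat f-\hat\jmath=\gamma+(\hat f-\hat\jmath-\gamma)$. Cauchy–Schwarz then yields, whenever $\Gamma\ne0$,
$$|\gamma|^2\le C\Big(\frac{|J|^2}{|\Gamma|^2}+\frac{\mathcal D+\mathcal V}{|\Gamma|}\Big).\tag{3.7}$$

To bound $|\Gamma|$ from below, let $e(\omega)=\int_{s\le1/|\omega|}s\,dQ$. By (2.1), both $|\Gamma|$ and $Q(s>1/|\omega|)$ are at most $|\omega|$. Since $\sin y\ge y/2$ on $[0,1]$,
$$\tfrac12|\omega|\,e(\omega)\le|\operatorname{Im}\Gamma|+\int_{s>1/|\omega|}|e^{i\omega s}-1|\,dQ\le(1+\sqrt2)\,(|\omega||\Gamma|)^{1/2}.$$
Hence
$$|\Gamma|\ge e(\omega)^2|\omega|/24.\tag{3.8}$$

**Step 3: estimates at each frequency.** We claim that there is $\Omega=\varepsilon\bar w$, with $\varepsilon$ independent of $\sigma$, such that $e(\Omega)\ge c/\chi$ and
$$|\gamma|^2\le C\chi^4\Big(\frac1{\omega^2}+\frac{\mathcal D}{|\omega|}\Big),\qquad\mathcal V\le C\Big(\chi\mathcal D+\frac\psi{\omega^2}\Big)\qquad(|\omega|\le\Omega),\tag{3.9}$$
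$$\|\hat\rho\|_w^2\le C\chi^4\mathcal D\qquad(|\omega|>\Omega).\tag{3.10}$$

*Case (F).* For $|\omega|\le\varepsilon\bar w$, Lemma 3(c) gives $e(\omega)\ge\beta/2$. Combining that lemma with (3.4) and (3.6)–(3.8), we get
$$\mathcal V\le C(\mathcal D+\psi_u|\gamma|^2),\qquad|\gamma|^2\le C\Big(\frac1{\omega^2}+\frac{\mathcal D+\mathcal V}{|\omega|}\Big),$$
with $C$ independent of $\varepsilon$. Substitute the first inequality into the second. Since $\psi_u\le C\varepsilon^{1/4}|\omega|$, we can fix $\varepsilon$ small enough to absorb the resulting $|\gamma|^2$ term. As $\psi_u\le\psi/\beta$, this proves (3.9). Lemma 3(b) and (3.6) give (3.10).

*Case (G).* Take $\Omega=\bar w/4$, and write $w_\infty=\sup w\le1$. Integrate the squared modulus of (3.5) against $w(z)w(z')\,\nu(dz)\,ds$ over $s\in[t_0/2,t_0]$. Replace $\hat f$ by $\hat\rho$ at both endpoints, at a cost of $Cw_\infty\mathcal D$. Lemma 4 then gives
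$$\int_{t_0/2}^{t_0}\iint w(x)w(y)\,|e^{i\omega s}\hat\rho(y)-\hat\rho(x)|^2\,\pi(dx)\pi(dy)\,ds\le Cw_\infty\mathcal D.$$
The inner double integral equals $2\bar w\mathcal V+\bar w^2|e^{i\omega s}-1|^2|\gamma|^2$. Thus $\mathcal V\le C\chi\mathcal D$ at a.e. frequency.

Under $Q/\bar w$, the variable $s$ has density at most $w_\infty$ and mean at most $1/\bar w$. It therefore lies in $[1/(4w_\infty),1/\Omega]$ with probability at least $\frac12$. Hence $e(\omega)\ge1/(8\chi)$ for $|\omega|\le\Omega$, and (3.7)–(3.8) give (3.9).

For $|\omega|>\Omega$, the set $\{s\le1/\Omega:|e^{i\omega s}-1|\le\eta\}$ has length at most $C\eta/\Omega$. Its probability is at most $\frac14$ when $\eta=c/\chi$. The event $s>1/\Omega$ also has probability at most $\frac14$. Hence $|\Gamma|\ge\psi/2\ge c\bar w/\chi^2$. Now (3.7) and $|J|^2\le\bar w\mathcal D$ give $\bar w|\gamma|^2\le C\chi^4\mathcal D$, which proves (3.10).

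**Step 4: return to the time variable.** Define $m$ by $\hat m=\gamma1_{|\omega|\le\Omega}$. Then $m$ is smooth and square integrable. We have
$$\int_{\mathbb R}\frac{|e^{i\omega r}-1|^2}{\omega^2}\,d\omega=2\pi r\qquad(r>0),$$
so $\int\psi\,\omega^{-2}d\omega\le2\pi$ by (2.1). Plancherel, (3.4), (3.9) and (3.10) now give, with $B_0=C\chi^4a$,
$$\int_{\mathbb R}\|f_t-m(t)\|_w^2dt\le B_0,\qquad\int_{\mathbb R}|m(t+r)-m(t)|^2dt\le B_0r,\qquad\int_{\mathbb R}|m'|^2\le B_0\Omega.\tag{3.11}$$

Apply Duhamel's formula to $(\partial_t+\mathcal T+w)f=w(j+f)$. Since $\int_0^\ell U_rw\,dr=1-U_\ell1$, it reads
$$f_t=U_\ell f_{t-\ell}+m(t)(1-U_\ell1)+R_t,\tag{3.12}$$
where
$$R_t=\int_0^\ell U_r\big[w\,(j_{t-r}+f_{t-r}-m(t))\big]dr.$$
The weights $U_rw\,dr$ have total mass at most $1$. Jensen's inequality therefore gives
$$\|R_t\|_2^2\le3\int_{t-\ell}^t\big(\|j_r\|_w^2+\|f_r-m(r)\|_w^2\big)dr+3\int_0^\ell Q(s>r)\,|m(t-r)-m(t)|^2dr.$$
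Using (3.11) and $\int_0^\infty Q(s>r)\,dr\le1$, we obtain
$$\int_{\mathbb R}\|R_t\|_2^2\,dt\le CB_0\ell,\qquad\sup_t\|R_t\|_2^2\le CB_0(1+\ell\Omega).\tag{3.13}$$

First take $\ell=1/\Omega$. Then $1-S_w(\ell)=\int\min(s,\ell)\,dQ\ge e(\Omega)\ge c/\chi$. Integrating (3.12) against $\nu$ gives $|m(t)|\le C\chi B_0^{1/2}$. This proves (3.1).

Now suppose $\nu(f_0)=0$ and $S_w(\ell)\le\frac12$. For $t\in[\ell,H]$, integrating (3.12) gives $|m(t)|\le2\|U_\ell f_{t-\ell}+R_t\|_2$. Therefore
$$\|f_H\|_2^2\le\|f_t\|_2^2\le18\|U_\ell f_{t-\ell}\|_2^2+18\|R_t\|_2^2.$$
Averaging over $t\in[\ell,H]$ and using (3.13) proves (3.2). ∎

## 4. Proof of Theorem 1

**Decay in $L^2$.** Take $\ell=8\tau_1$. By (1.3) applied to $w$, both $S_w(\ell)$ and $\|U_\ell\|_{2\to2}$ are at most $1/16$. With $H=CB\ell$, (3.2) gives $\|f_H\|_2\le e^{-1}\|f_0\|_2$ for mean-zero data. Iteration proves (1.5).

**A regularising stopping time.** By (1.1), we may realise each collision by tossing an independent coin. With probability $\beta$ the collision is *fresh*, and the new velocity is drawn from $u$. Otherwise the residual kernel is used.

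Group the collisions into consecutive blocks of three. Within a block, let $s_1,s_2$ be the durations of the two flights between its collisions, and let $v_1,v_2$ be their initial velocities. Call the block *successful* if all three collisions are fresh and the condition in the table holds.

| Case | Condition | $p_0$ | $G_0$ |
|---|---|---|---|
| ball | $s_2\ge1/a$ | $c$ | $Ca^{d+1}$ |
| sphere | $v_1\cdot v_2\le0$ and $1/a\le s_2\le6\tau_1$ | $c$ | $Ca^{d+1}\tau_1^d$ |
| (G) | $t_0/(2a)\le s_2\le t_0$ | $c\bar w$ | $Ca^{d+1}$ |

We claim that, given the preceding blocks, success has probability at least $p_0$. We also claim that, restricted to success, the law of the block's final time and position is at most $G_0\,w(y)\,\pi(dy)\,dt$.

*Ball.* Survival up to time $1/a$ has probability at least $e^{-1}$. The density of $x+sv$ on the torus is at most $C(1+s^{-d})\le Ca^d$. The final collision contributes a factor at most $\sigma(y)\le aw(y)$.

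*Case (G).* The density bound follows in the same way from Lemma 4. Survival up to time $t_0/(2a)$ has probability at least $e^{-1/2}$. Given this and the velocity, a collision occurs by time $t_0$ with probability at least $\frac12\int_{t_0/2}^{t_0}w(X_s)\,ds$. By Lemma 4, this has mean at least $c\bar w$.

*Sphere.* By (1.3), success has probability at least $\frac12\beta^3(e^{-1}-\frac18)$. Condition on $v_1$ and on the time and position $x$ of the block's first collision. The density of $(s_1,v_2,s_2)$ with respect to $ds_1\,u(dv_2)\,ds_2$ is at most $a^2w(y)$. For fixed $s=s_1+s_2$,
$$y=x+sv_1+\xi,\qquad\xi=s_2(v_2-v_1).$$
The map $(s_2,v_2)\mapsto\xi$ is injective, because $s_2=-|\xi|^2/(2\xi\cdot v_1)$. Its Jacobian is
$$s_2^{d-1}\,(v_2-v_1)\cdot v_2/|v_2|\ge ca^{1-d}.$$
Since $|\xi|\le C\tau_1$ and $\tau_1\ge1$, projection to the torus has multiplicity at most $C\tau_1^d$. This proves the claims.

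Let $\Theta$ be the end of the first successful block. Summing over blocks, $(\Theta,Z_\Theta)$ has law
$$g(s,y)\,w(y)\,ds\,\pi(dy)\,u(dv),\qquad0\le g\le G:=G_0/p_0.$$
By (1.3), $\sup_z\mathbb E_ze^{\zeta/(8\tau)}\le2$. Hence $\mathbb P_z(\Theta>t)\le(1-p_0)^n+8^ne^{-t/(8\tau)}$ for every $n$. Choosing $n=\lfloor t/(32\tau)\rfloor$ gives
$$\mathbb P_z(\Theta>t)\le Ce^{-cp_0t/\tau_1}.\tag{4.1}$$

**Total variation.** Let $|F|\le2$ and $\nu(F)=0$, and put $f_r=P_{r+t/2}F$. The strong Markov property gives
$$|P_tF(z)|\le2\,\mathbb P_z(\Theta>t/2)+\int_0^{t/2}\!\!\iint g\,w\,|f_{t/2-s}|\,d\pi\,du\,ds.$$
Write $f=(f-m)+m$, with $m$ given by (3.1). We have $\iint gw\le1$, $\iint g^2w\le G$ and $u\le M/\beta$. By Cauchy–Schwarz, the last integral is at most
$$C(G^{1/2}+\chi)\,B^{1/2}\,\|P_{t/2}F\|_2.$$
Now (1.5) and (4.1) give the three stated bounds on $D(t)$.

The upper bound in (1.6) follows from these and (1.4). For the lower bound, $\nu$ has no atoms, so $D(t)\ge2\sup_zq_t(z)$. If $D(t)\le\frac12$, then $q_{nt}\le4^{-n}$ for all $n$, and hence $\tau\le4t/3$. ∎

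## 5. Proof of Theorem 2 and the Corollary

**Upper bounds.** Let $\mathsf E(t)\le1$ be the supremum of $\|P_tf\|_2^2$ and $\|P_t^*f\|_2^2$ over $|f|\le1$ with $\nu(f)=0$. Duality and the maximum principle give
$$\Delta_1(2t)\le4\mathsf E(t),\qquad\Delta_p^p\le2^{p-1}\Delta_1.\tag{5.1}$$

Put $n=\lceil a\rceil$. By Hölder's inequality and invariance,
$$S_w(n\ell)\le\int\prod_{i=0}^{n-1}(q_\ell\circ\Phi_{i\ell})^{1/n}d\nu\le S(\ell).$$
For $|f|\le1$ we have $\|U_{n\ell}f\|_2^2\le S_w(n\ell)$, for either direction of the flow. Apply (3.2) starting from time $t$. With $N=C\chi^4a^2$, this gives
$$\mathsf E(t+N\ell)\le18S(\ell)+e^{-1}\mathsf E(t)\qquad(t\ge0,\ \ell>0).\tag{5.2}$$
When $S(\ell)>\frac12$, this inequality is trivial. Iterating it with $\ell$ fixed and using (5.1) proves the upper bound in (1.7).

Now suppose $S\le\varphi$. With $\alpha=\log_2K$, we have $\varphi(rt)\le Kr^{-\alpha}\varphi(t)$ for $0<r\le1$. Choose $\theta\in(0,1)$ with $\theta^{-\alpha}\le2$. By (5.2),
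$$\mathsf E(t)\le18\varphi\big((1-\theta)t/N\big)+e^{-1}\mathsf E(\theta t).$$
Iterating indefinitely,
$$\mathsf E(t)\le18K\Big(\frac N{1-\theta}\Big)^\alpha\varphi(t)\sum_{i\ge0}(2/e)^i.$$
Together with (5.1), this gives $\Delta_p\le C'\varphi^{1/p}$.

**Lower bound.** Partition phase space into finitely many sets $E_i$ of measure at most $\delta$. Let $f=\sum\epsilon_i1_{E_i}$, with independent uniform signs $\epsilon_i$. Then $\mathbb E|\nu(f)|\le\sqrt\delta$.

Put $g=q_t^{p-1}$. Keeping only trajectories without a collision,
$$\mathbb E\int P_t^*f\cdot\big((gf)\circ\Phi_{-t}\big)\,d\nu=\sum_i\int_{E_i}P_t\big[(g1_{E_i})\circ\Phi_{-t}\big]d\nu\ge\int q_t^p\,d\nu.$$
Hölder's inequality and $\delta\to0$ give $\Delta_p(t)\ge\|q_t\|_p$. For $n=\lceil p\rceil$, Hölder's inequality also gives $S(nt)\le\int q_t^n\,d\nu\le\int q_t^p\,d\nu$. This completes the proof of Theorem 2. ∎

**Proof of the Corollary.** Under $\nu$, the variable $\int_0^t\sigma(x+sv)\,ds$ has mean $t\bar\sigma$. As in Lemma 2, its variance is at most
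$$\sum_{\xi\ne0}|\sigma_\xi|^2\int\min\big(t^2,(\pi\xi\cdot v)^{-2}\big)dM\lesssim t\|\sigma\|_2^2.$$
Chebyshev's inequality gives
$$S(t)\lesssim e^{-t\bar\sigma/2}+\frac{\|\sigma\|_2^2}{\bar\sigma^2t}.$$
So Theorem 2 applies with $\varphi$ a multiple of $(1+t)^{-1}$.

Now let $M$ be uniform on a sphere. The density of $v_1$ is then comparable to $1$ near $0$.

In the slab case, particles with $x_1$ in the middle half of $J$ and $|v_1|\le|J|/(4t)$ do not collide before time $t$. Hence $S(t)\gtrsim1/t$.

In the last case, for $|x_1|\le\frac12$,
$$\int_0^t\sigma(x+sv)\,ds\asymp t\min(1,|x_1|+t|v_1|)^\gamma.$$
Rescaling $x_1$ by $t^{-1/\gamma}$ and $v_1$ by $t^{-1-1/\gamma}$ gives $S(t)\asymp t^{-1-2/\gamma}$. Theorem 2 yields both conclusions. ∎

## 6. Proof of Theorem 3

Put
$$H=2T+T_*,\qquad\eta=\frac{\sigma\,dx}{\bar\sigma}\otimes u,\qquad\alpha=\beta_1\beta^2(1-e^{-\kappa})\,\bar\sigma b\,e^{-\Lambda(T_*+b)}.$$
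Let $m_z$ be the law of $\zeta$ under $\mathbb P_z$, conditioned on $\zeta\le T$.

Consider trajectories whose first collision is fresh and occurs at a time $r\le T$, and whose second is fresh and occurs $T_*+y$ later, with $y\in[0,b]$. By (1.2) and (S),
$$\delta_zP_H\ge\alpha\int m_z(dr)\int_0^b\frac{dy}b\;\eta P_{H-r-T_*-y}.$$
Write the difference of the two sides as $(1-\alpha)R(z,\cdot)$, where $R$ is a Markov kernel, and apply the same decomposition repeatedly to the remainder. For every probability measure $\mu$ and every $t$, we obtain
$$\mu P_t\ge\mathbb E\big[\eta P_{t-L};\ NH\le t\big],\qquad L=(N-1)H+r+T_*+Y\le NH.$$
Here $N$ is geometric on $\{1,2,\dots\}$ with parameter $\alpha$, and $r\in[0,T]$. The variable $Y$ is uniform on $[0,b]$ and independent of $(N,r)$. Only the conditional law of $r$ given $N$ depends on $\mu$.

Apply this inequality $n-1$ more times, now with initial law $\eta$. With independent triples $(N_i,r_i,Y_i)$,
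$$\mu P_t\ge\mathbb E\Big[\eta P_{t-L_1-\dots-L_n};\ H\sum_{i\le n}N_i\le t\Big].\tag{6.1}$$
At time $t_1=4nH/\alpha$, the event in (6.1) has probability at least $\frac34$, by Markov's inequality.

For two initial laws $\mu,\mu'$, we can use the same variables except for $r_1$, which changes by at most $T$. The density of $Y_1+\dots+Y_n$ is unimodal. By Fourier inversion it is bounded by $C_2/(b\sqrt n)$, with $C_2\ge1$ absolute. A shift by at most $T$ therefore changes it by at most $2C_2T/(b\sqrt n)$ in $L^1$.

Choose $n=\lceil(4C_2T/b)^2\rceil$. Conditioning on all variables except the $Y_i$, the two right sides of (6.1) differ by at most $\frac12$ in total variation. Each remainder has mass at most $\frac14$. Hence
$$\|\mu P_{t_1}-\mu'P_{t_1}\|_{TV}\le1\qquad\text{for all }\mu,\mu'.$$

By the Hahn decomposition, $P_{t_1}$ contracts total variation distances by a factor $\frac12$. Its unique fixed point is invariant under every $P_t$, by commutation. The claimed estimate follows with rate $(\log2)/t_1$. Since $\Lambda b\le1$ and $T/b=1+\Lambda T$, this rate is at least the stated $\lambda$.

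Finally, (I) at time $-t$ gives $\beta_3(\Phi_t)_\#(dx\otimes u)\le dx\otimes u$. Integrating (1.2) against $dx\otimes u$ then gives $\bar\sigma T\ge\beta_3\kappa$. Also
$$1-e^{-\kappa}\ge\frac\kappa{1+\kappa}\ge\frac\kappa{1+\Lambda T}.$$
These two bounds give the comparison with $\lambda_{EM}$. ∎
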